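\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of the inelastic interaction of nearly equal\\
solitons for the quartic gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martel and Merle described the collision of two solitons with speeds $1\pm\mu_0$,
$0<\mu_0\ll1$, for the equation
$$\partial_t u+\px(\px^2u+u^4)=0,\quad t,x\in\RR,$$
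and showed that it is inelastic. We give a short proof of their theorem. It uses a first
order approximate solution, one Lyapunov functional valid for all $t\in\RR$, and one test
function which detects the emitted wave. No asymptotic stability or rigidity theorem is
invoked. The proof also closes the gap between their upper and lower bounds: the defect has
size $|\ln\mu_0|\,\mu_0^{5/2}$ in $H^1$, and each outgoing speed differs from its elastic
value by an amount of size $|\ln\mu_0|^2\mu_0^4$.
\end{abstract}

\section{Introduction}

The quartic generalized KdV equation
\begin{equation}\label{gkdv}
\partial_t u+\px(\px^2u+u^4)=0,\quad t,x\in\RR,
\end{equation}
has the soliton solutions $Q_c(x-ct-x_0)$, $c>0$, where
$$
Q_c(x)=c^{1/3}Q(\sqrt c\,x),\qquad
Q(x)=\Big(\frac52\Big)^{1/3}\cosh^{-2/3}\Big(\frac{3x}2\Big),\qquad Q''+Q^4=Q .
$$
This paper concerns the collision of two solitons whose speeds are close.

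\subsection{Review of the collision problem}

For the integrable KdV equation, LeVeque \cite{Le} deduced from the explicit formulas that
two such solitons exchange their speeds at a large distance from each other. Mizumachi
\cite{Mi} proved that the interaction is also repulsive for \eqref{gkdv}.

Martel and Merle \cite{MM} described for all time the solution of \eqref{gkdv} which is a pure
$2$-soliton at $-\infty$, and bounded its defect at $+\infty$ from above and below. They first
build a second order approximate solution, which has a tail at infinity and must be cut off.
They compare it with the solution by means of two energy functionals, on several time
intervals, and treat large times by separate stability and asymptotic stability results.
Their lower bound is obtained by contradiction, from a symmetry argument, refined modulation
equations and a sharp stability theorem.

In \cite{MMpure}, the same authors excluded pure multi-solitons for an explicit range of
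speeds by studying tails. That argument neither describes the collision nor measures the
defect. Pilod and Valet \cite{PV} extended the stability part of \cite{MM} to the
Zakharov--Kuznetsov equation along the same general lines. We know of no other proof of the
full theorem of \cite{MM}.

\subsection{Main result}

After scaling, we may assume that the incoming speeds are $1\pm\mu_0$. In the frame moving at
speed $1$, the equation becomes
\begin{equation}\label{kdv}
\partial_tU=\px H'(U),\qquad H'(U)=-\px^2U+U-U^4 .
\end{equation}
It is globally well-posed in $H^1$, propagates $H^s$ regularity for $s\geq1$, and conserves
$$
M(U)=\frac12\int U^2,\qquad H(U)=\int\Big(\frac12U_x^2+\frac12U^2-\frac15U^5\Big)
$$
(Kenig, Ponce and Vega \cite{KPV}). Martel \cite{Ma05} proved that, given solitons with
distinct speeds, exactly one solution converges to their sum in $H^1$ as $t\to-\infty$, and
that this solution belongs to $C(\RR,H^s)$ for all $s$. Set
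\begin{equation}\label{Y}
\alpha=\frac{24\,(10)^{2/3}}{\int Q^2},\qquad Y_0=\ln\frac{\alpha}{\mu_0^2},\qquad
Y(t)=Y_0+2\ln\cosh(\mu_0t),
\end{equation}
so that $\dot Y=2\mu_0\tanh(\mu_0t)$ and $\ddot Y=2\alpha e^{-Y}$.

\begin{theorem}[Inelastic interaction and size of the defect]\label{TH}
There exist $C,c,\mu_*>0$ with the following property. Let $0<\mu_0<\mu_*$, and let $U$ be the
solution of \eqref{kdv} such that
\begin{equation}\label{in}
\lim_{t\to-\infty}\big\|U(t)-Q_{1-\mu_0}(\cdot+\mu_0t-\tfrac12Y_0+\ln2)
-Q_{1+\mu_0}(\cdot-\mu_0t+\tfrac12Y_0-\ln2)\big\|_{H^1}=0 .
\end{equation}
\begin{enumerate}
\item[\rm(i)] Global behavior. There are $C^1$ functions $\mu_1,\mu_2,y_1,y_2$ such that
$$w(t)=U(t)-Q_{1+\mu_1(t)}(\cdot-y_1(t))-Q_{1+\mu_2(t)}(\cdot-y_2(t))$$
satisfies, for all $t\in\RR$ and $j=1,2$,
\begin{gather}
\|w(t)\|_{H^1}\le C|\ln\mu_0|^{1/2}\mu_0^2,\qquad
\Big|\min_{\RR}(y_1-y_2)-Y_0\Big|\le C|\ln\mu_0|^2\mu_0^2,\label{th1}\\
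|\mu_j(t)+(-1)^j\mu_0\tanh(\mu_0t)|+|\dot y_j(t)-\mu_j(t)|\le C|\ln\mu_0|\,\mu_0^2.\label{th2}
\end{gather}
\item[\rm(ii)] Asymptotics and defect. The limits $\mu_j^+=\lim_{+\infty}\mu_j$ exist, and
\begin{gather}
\lim_{t\to+\infty}\|w(t)\|_{H^1(x>-\frac{99}{100}t)}=0,\label{th3}\\
c|\ln\mu_0|\,\mu_0^{5/2}\le\|w(t)\|_{H^1}\le C|\ln\mu_0|\,\mu_0^{5/2}
\quad\text{for all }t\ge 2Y_0/\mu_0,\label{th4}\\
\mu_1^+-\mu_0,\ \ -\mu_2^+-\mu_0\ \in\
\big[\,c|\ln\mu_0|^2\mu_0^4,\ C|\ln\mu_0|^2\mu_0^4\,\big].\label{th5}
\end{gather}
\end{enumerate}
\end{theorem}

\noindent\emph{Comments on the result.}

\smallskip
1. Theorem \ref{TH} contains Theorem 1 of \cite{MM}, with the exponent $\sigma$ of that
statement equal to $1$. The lower bounds stated there are $c\mu_0^3$ for the defect and
$c\mu_0^5$ for the speeds, and the gap with the upper bounds is left as an open problem.
Estimates \eqref{th4} and \eqref{th5} close it. We do not discuss Theorem 2 of \cite{MM},
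on perturbations of the data.

\smallskip
2. We have corrected two slips in the statement in the arXiv version of \cite{MM}. There as
here, $\alpha$ is determined by $\alpha\int Q\Lambda Q=2(10)^{2/3}$, where
$\Lambda Q=\frac13Q+\frac12xQ'$. But $\int Q\Lambda Q$ is evaluated there as $\frac16\int Q^2$
instead of $\frac1{12}\int Q^2$, which gives $12$ in place of $24$. The value \eqref{Y} agrees
with \cite{Ng}. Also, $\frac12Y_0$ appears there with the opposite sign in \eqref{in}. This
defines a time translate of $U$, whereas \eqref{th2} requires the collision to be centered at
$t=0$.

\subsection{Strategy of the proof}

We describe the three steps informally, ignoring logarithms.

\smallskip
(1) We keep only the first correction term of \cite{MM}. The resulting approximate solution
lies in $H^1$, and its error has size $\mu_0^3$ during a time $\mu_0^{-1}$.

\smallskip
(2) An energy estimate integrates the error in time, and would bound the remainder only by
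$\mu_0^2$. We use instead a functional which \emph{dissipates} the remainder near and between
the solitons. The error is then measured in $L^2$ in time, which gives $\mu_0^{5/2}$ with no
further correction term. The dissipation absorbs every small localized term, so the functional
does not involve the sign of $\mu_1-\mu_2$, and one bootstrap covers all $t\in\RR$. The
dissipation also gives \eqref{th3} and the existence of $\mu_j^+$.

\smallskip
(3) We test $w$ against $\phi(\mu_0(x+t))$, which travels with the long waves. Integration in
time gives an explicit value of size $\mu_0^2$, and the Cauchy--Schwarz inequality gives the
lower bound $\mu_0^{5/2}$.

\smallskip
The tools of step (2) are adapted from earlier work. Weighted energies and local virial
estimates for \eqref{gkdv} come from \cite{MM01,MMT}, and the identity \eqref{dual} below is
due to Martel \cite{Ma06}. Regularized dual variables appear in \cite{KM,FHRY}, with a prior
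localization in \cite{HM}. Mixed energy--virial functionals appear in \cite{MMR,CLY}. Holmer
\cite{Ho} used a local virial estimate to gain a half power for one KdV soliton in a slowly
varying potential. Step (3) is a rigorous form of the classical balance of $\int u$ behind a
slowly changing soliton \cite{KN}. The relation between speeds and defect in
Section \ref{S52} is taken from \cite{MM}, and is reproved here.

Besides \cite{KPV,Ma05}, the only result used without proof is Weinstein's description of the
linearized operator, recalled in Appendix \ref{APP}. Steps (1), (2) and (3) occupy Section 2,
Sections 3--4 and Section 5 respectively.

\section{Construction of an approximate solution}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. The
constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\mu_0$ and $t$, and
$\mu_0$ is always small. Sums run over $j=1,2$, and $\iota_1=1$, $\iota_2=-1$. Let
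$$
\kappa=10^{1/3},\qquad L=-\px^2+1-4Q^3,\qquad \Lambda Q_c=\partial_cQ_c,\qquad
\ell=\int\Lambda Q,\qquad P(x)=-\int_x^\infty\Lambda Q .
$$
The identities on $Q$ that we need are collected in Appendix \ref{APP}.

\begin{lemma}[The profile $A$]\label{LA}
There is a smooth function $A$ such that
\begin{equation}\label{A}
LA=4\kappa e^{-x}Q^3+\alpha P,
\end{equation}
and $A-\alpha P$ and its derivatives are $O(e^{-|x|/2})$. In particular $A(+\infty)=0$ and
$A(-\infty)=-\alpha\ell$.
\end{lemma}

\begin{proof}
We must solve $L(A-\alpha P)=g$, where
$$g=4\kappa e^{-x}Q^3+\alpha(P-LP)=4\kappa e^{-x}Q^3+\alpha\big((\Lambda Q)'+4Q^3P\big).$$
The function $g$ and its derivatives are $O(e^{-|x|/2})$. Since $LQ'=0$, \eqref{a2} gives
$(g,Q')=\kappa\int e^{-x}Q^4-\alpha(Q,\Lambda Q)=0$. Claim \ref{CA} (i) applies.
\end{proof}

For $\Gamma=(\mu_1,\mu_2,y_1,y_2)$ with $y=y_1-y_2$ large, set $x_j=x-y_j$ and
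\begin{gather*}
R_j=Q_{1+\mu_j}(x_j),\qquad \Lambda R_j=\Lambda Q_{1+\mu_j}(x_j),\qquad S_j=Q(x_j),\\
W=e^{-y}\big(A(x_1)+A(-x_2)+\alpha\ell\big),\qquad V=V(\Gamma)=R_1+R_2+W .
\end{gather*}
We consider $C^1$ curves $\Gamma(t)$ such that
\begin{equation}\label{H1}
|\mu_j|\le2\mu_0,\qquad |y_j-\tfrac12\iota_jY(t)|\le\tfrac14(1+\mu_0|t|),
\end{equation}
and we measure their deviation from the expected dynamics by
$$
a_j=\dot y_j-\mu_j,\qquad b_j=\dot\mu_j-\iota_j\alpha e^{-y},\qquad
|a|=|a_1|+|a_2|,\qquad |b|=|b_1|+|b_2| .
$$
Errors are expressed in terms of
$$
\rho=\mu_0^2e^{-\mu_0|t|},\quad \omega=\sum e^{-|x_j|/2},\quad
\Pi=e^{-\frac12\operatorname{dist}(x,[y_2,y_1])},\quad h=\mu_0\rho\,(Y_0\omega+\Pi).
$$
Under \eqref{H1}, we have $Y_0-2+\frac32\mu_0|t|\le y\le Y_0+1+3\mu_0|t|$. Hence, for each
fixed $k\ge0$,
\begin{equation}\label{rho}
y^ke^{-(1-2\mu_0)y}\lesssim Y_0^k\rho,\qquad e^{-y/2}\lesssim\mu_0 .
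\end{equation}
Moreover, by the formula for $Q_c$ and Lemma \ref{LA},
\begin{equation}\label{R}
\begin{gathered}
|R_j|\lesssim e^{-(1-2\mu_0)|x_j|},\qquad
|\Lambda R_j|+\mu_0^{-1}|R_j-S_j|\lesssim(1+|x_j|)e^{-(1-2\mu_0)|x_j|},\\
|\Lambda R_j-\Lambda Q(x_j)|\lesssim\mu_0\omega,\qquad
|R_1R_2|\lesssim\rho\,\Pi,\qquad |W|\lesssim e^{-y}\Pi,
\end{gathered}
\end{equation}
and the same bounds hold for the $x$-derivatives. In particular,
\begin{equation}\label{W}
\|W\|_{H^2}\lesssim \sqrt y\,e^{-y}\lesssim Y_0^{1/2}\rho .
\end{equation}

\begin{proposition}[Equation of $V$]\label{PV}
Under \eqref{H1},
\begin{equation}\label{eqV}
\partial_tV-\px H'(V)=\sum(b_j\Lambda R_j-a_j\px R_j)+E,\qquad
|E|+|E_x|+|W_t|\lesssim h+|a|\rho\,\Pi .
\end{equation}
\end{proposition}

\begin{proof}
Since $H'(R_j)=-\mu_jR_j$, the equation holds with
$$E=\alpha e^{-y}\sum\iota_j\Lambda R_j+W_t+\px(W_{xx}-W+V^4-R_1^4-R_2^4).$$
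Inserting \eqref{A} in the form $A''-A=-4Q^3(A+\kappa e^{-x})-\alpha P$, we get
\begin{gather*}
E=W_t+\alpha e^{-y}\sum\iota_j\big(\Lambda R_j-\Lambda Q(x_j)\big)+\px Z,\\
Z=V^4-R_1^4-R_2^4-4e^{-y}\sum S_j^3\big(A(\iota_jx_j)+\kappa e^{-\iota_jx_j}\big).
\end{gather*}
All the bounds below also hold for $x$-derivatives. The sum in $E$ contributes
$O(\mu_0\rho\omega)$, and
$$W_t=-\dot yW-e^{-y}\big(\dot y_1A'(x_1)-\dot y_2A'(-x_2)\big)
=O\big((\mu_0+|a|)\rho\,\Pi\big).$$
Apart from $4R_1^3(R_2+W)$ and $4R_2^3(R_1+W)$, each monomial of $V^4-R_1^4-R_2^4$ contains two
factors taken from $\{W,R_1R_2\}$, and so is $O(\rho^2\Pi)$. Thus $Z=4Z_1+4Z_2+O(\rho^2\Pi)$,
where
$$
Z_1=(R_1^3R_2-S_1^3S_2)+S_1^3(S_2-\kappa e^{-x_2})+(R_1^3-S_1^3)W
+e^{-y}S_1^3\big(A(-x_2)+\alpha\ell\big)
$$
and $Z_2$ is the symmetric expression. We use \eqref{R}, \eqref{a2}, the relation $x_2=x_1+y$,
and the bound $|A(-x_2)+\alpha\ell|\lesssim e^{-x_2/2}$. The four terms are at most $C\omega$
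times
$$\mu_0ye^{-(1-2\mu_0)y},\qquad e^{-2y},\qquad \mu_0\rho,\qquad e^{-3y/2},$$
respectively. By \eqref{rho}, each of these is $O(\mu_0Y_0\rho)$.
\end{proof}

\section{Preliminary stability arguments}

\subsection{Decomposition of the solution}

\begin{lemma}[Modulation]\label{LM}
Let $\Gamma^0$ have $|\mu_1^0|,|\mu_2^0|$ small and $y_1^0-y_2^0$ large, and let
$\|u-V(\Gamma^0)\|_{H^1}$ be small. There is a locally unique $\Gamma$, of class $C^1$ in $u$,
such that $|\Gamma-\Gamma^0|\lesssim\|u-V(\Gamma^0)\|_{H^1}$ and $\e=u-V(\Gamma)$ satisfies
\begin{equation}\label{orth}
(\e,R_j)=(\e,\px R_j)=0,\qquad j=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $W$ and its derivatives in $\Gamma$ are $O(\sqrt y\,e^{-y})$ in $H^1$. Hence the
Jacobian of \eqref{orth} in $\Gamma$ is uniformly close to a diagonal matrix with entries
$-(Q,\Lambda Q)$ and $\|Q'\|^2$. The implicit function theorem applies.
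\end{proof}

In the rest of this section, we work on a time interval where $U=V(\Gamma(t))+\e$ satisfies
\eqref{H1}, \eqref{orth} and
\begin{equation}\label{H2}
\|\e\|_{H^1}\le\mu_0^2 .
\end{equation}
Since $U$ is smooth, $\e$ is $C^1$ in time with values in every $H^s$. Set
$$
n=(V+\e)^4-V^4,\qquad G=\e-\e_{xx}-n,\qquad N^2=\int\omega\e^2 .
$$
Then $\int\omega|\e|\lesssim N\lesssim\mu_0^2$, and by \eqref{eqV},
\begin{equation}\label{eqe}
\e_t=G_x+\sum(a_j\px R_j-b_j\Lambda R_j)-E .
\end{equation}
From \eqref{R} and $|\px R_j|\lesssim R_j$, we have
\begin{equation}\label{n}
|n|\lesssim(\omega+\mu_0)|\e|,\qquad |n-4V^3\e|\lesssim\e^2,\qquad
|(n-4R_j^3\e)\,\px R_j|\lesssim\omega(\rho+|\e|)|\e| .
\end{equation}
We will also use the equation of $\px R_j$,
\begin{equation}\label{ker}
(1-\px^2)\px R_j=(4R_j^3-\mu_j)\px R_j .
\end{equation}

\begin{lemma}[Equations of the parameters]\label{LP}
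We have
\begin{equation}\label{ab}
|a|\lesssim N+\mu_0Y_0\rho,\qquad |b|\lesssim N^2+\mu_0Y_0\rho .
\end{equation}
Consequently $|\dot y_j|\le3\mu_0$, $|E|+|E_x|\lesssim h$ and $|V_t|\lesssim\mu_0\omega+h$.
\end{lemma}

\begin{proof}
Differentiating \eqref{orth} in time gives
$$
(\e_t,R_j)=-\dot\mu_j(\e,\Lambda R_j),\qquad
(\e_t,\px R_j)=\dot y_j(\e,\px^2R_j)-\dot\mu_j(\e,\px\Lambda R_j).
$$
We insert \eqref{eqe}. By \eqref{ker}, \eqref{orth} and \eqref{n},
$$(G_x,R_j)=(n-4R_j^3\e,\px R_j)=O(\rho N+N^2),$$
while $(G_x,\px R_j)=O(N)$ after integration by parts. The terms with $E$ are
$O((\mu_0Y_0+|a|)\rho)$. Scalar products between functions attached to different solitons are
$O(Y_0^2\rho)$, and $(\px R_j,R_j)=(\px R_j,\Lambda R_j)=0$. Since $(R_j,\Lambda R_j)\asymp1$
and $\|\px R_j\|\asymp1$, we obtain
$$
|b|\lesssim N^2+\mu_0Y_0\rho+Y_0^2\rho|a|+\mu_0|b|,\qquad
|a|\lesssim N+\mu_0Y_0\rho+\mu_0(|a|+|b|).
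$$
This gives \eqref{ab}. In particular $|a|\lesssim\mu_0^2$, and the other bounds follow from
\eqref{eqV}.
\end{proof}

\subsection{Weighted energy estimate}

Let $B$ be a large constant, to be fixed in Section \ref{S34}. Until then, implicit constants
are independent of $B$, and $\mu_0$ is small depending on $B$. We call a weight $\Theta(t,x)$
\emph{admissible} if it is $C^1$ in $t$, smooth in $x$, and
$$
0<\Theta\le5,\qquad 0\le B\Theta_x\le\Theta,\qquad B|\Theta_{xx}|\le\Theta_x,\qquad
|\Theta_t|\le0.995\,\Theta_x .
$$
Let $|\e|_2^2=\e^2+\e_x^2+\e_{xx}^2$ and
$$
\FF_\Theta=\int\Theta\,\mathfrak e,\qquad
\mathfrak e=\tfrac12\e_x^2+\tfrac12\e^2-\tfrac15\big((V+\e)^5-V^5-5V^4\e\big).
$$

\begin{lemma}[Energy]\label{LE}
There are absolute constants $c_0,C_0>0$ such that, for every admissible weight,
\begin{gather}
\FF_\Theta\asymp\int\Theta(\e_x^2+\e^2),\label{coer}\\
\dot\FF_\Theta\le-c_0\int\Theta_x|\e|_2^2+\frac{C_0}BN^2+C_0\int h(|\e|+|\e_x|).\label{dF}
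\end{gather}
\end{lemma}

\begin{proof}
Let $g=\sqrt\Theta\,\e$. Since $|\Theta_x/\Theta|\le B^{-1}$ and $V^3=S_1^3+S_2^3+O(\mu_0)$,
$$2\FF_\Theta=\int\big(g_x^2+g^2-4(S_1^3+S_2^3)g^2\big)+O(B^{-1}\|g\|_{H^1}^2).$$
The function $r_j=(\Theta(t,y_j)/\Theta)^{1/2}$ satisfies $|r_j-1|\le e^{|x_j|/(2B)}-1$. So
\eqref{orth} gives $(g,S_j)=(g,S_j-r_jR_j)=O(B^{-1}\|g\|)$, and likewise for $(g,\px S_j)$.
Now \eqref{coer} follows from Claim \ref{CA} (ii).

Next, $\dot\FF_\Theta=\int\Theta_t\mathfrak e-\int\Theta V_t(n-4V^3\e)+\BB(\e_t)$, where
$$
\BB(f)=\int\Theta\big(\e_xf_x+(\e-n)f\big)=\int(\Theta G-\Theta_x\e_x)f .
$$

\emph{The main terms.} We have
$$\int\Theta_t\mathfrak e\le\frac{0.995}2\int\Theta_x(\e_x^2+\e^2)
+C\int\Theta_x(\omega+\mu_0)\e^2 .$$
Integrating by parts and using \eqref{n},
\begin{align*}
\BB(G_x)&=\int\Theta_x\big(\e_{xx}G-\tfrac12G^2\big)+\int\Theta_{xx}\e_xG\\
&=-\int\Theta_x\big(\tfrac12\e^2+2\e_x^2+\tfrac32\e_{xx}^2\big)
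+O\Big(\int\Theta_x\big(B^{-1}|\e|_2^2+\omega|\e||\e|_2\big)\Big).
\end{align*}
By Young's inequality and $\Theta_x\le5/B$, the sum of these two terms is at most
$-10^{-3}\int\Theta_x|\e|_2^2+CB^{-1}N^2$ for $B$ large.

\emph{The other terms.} By \eqref{n} and Lemma \ref{LP},
$$
\Big|\int\Theta V_t(n-4V^3\e)\Big|\lesssim\mu_0N^2+\int h|\e|,\qquad
|\BB(E)|\lesssim\int h(|\e|+|\e_x|).
$$
Moving the derivative off $\e$ gives $|\BB(\Lambda R_j)|\lesssim\int\omega|\e|$ and, by
\eqref{ker} and \eqref{n},
$$
\BB(\px R_j)=\int\Theta(4R_j^3\e-n-\mu_j\e)\px R_j-\int\Theta_x\e\,\px^2R_j
=O\Big(B^{-1}\int\omega|\e|\Big).
$$
By \eqref{ab}, the terms $a_j\BB(\px R_j)$ and $b_j\BB(\Lambda R_j)$ are therefore
$O(B^{-1}N^2+\int h|\e|)$. In view of \eqref{eqe}, this proves \eqref{dF}.
\end{proof}

\subsection{Virial estimate for one soliton}

The term $N^2$ in \eqref{dF} will be absorbed by the following linear estimate. Let
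$\|f\|_\loc^2=\int e^{-|x|/2}f^2$.

\begin{lemma}[Virial]\label{LV}
For each $\delta>0$, there are a bounded quadratic form $J$ on $H^1$ and a constant
$C_\delta\ge1$ with the following property. If $f$ is $C^1$ in time with values in every $H^s$,
and $f_t=\px Lf+\beta(t)Q'+F$ for some function $\beta$, then
$$
\frac d{dt}J(f)\le-\|f\|_\loc^2+\delta\|f\|_{H^2}^2
+C_\delta\big(\|F\|^2+(f,Q)^2+(f,Q')^2\big).
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} The dual identity. Let $\theta=-Q'/Q=\tanh(3x/2)$, so that
$\theta'=\frac32(1-\theta^2)=\frac35Q^3$. For $v\in H^3$,
\begin{equation}\label{dual}
2\int\theta v\,Lv_x=-3\int\theta'(v_x+\theta v)^2 .
\end{equation}
Indeed, after integration by parts, each side is $-3\int\theta'v_x^2$ plus a potential term.
The two potentials are $\theta'''-\theta'+4(\theta Q^3)'$ and
$3(\theta\theta')'-3\theta^2\theta'$, and both equal $\frac32\theta'(3-11\theta^2)$.

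\smallskip
\emph{Step 2.} Regularization. For $0<\gamma<1$, the Fourier multiplier $X=(1-\gamma\px)^{-1}$
has norm at most $1$ on $L^2$, and at most $\gamma^{-1}$ from $H^s$ to $H^{s+1}$. Set
$$v=XLf,\qquad D_\gamma(f)=\int\theta'(v_x+\theta v)^2 .$$
Then $\|v\|+\gamma\|v\|_{H^1}\lesssim\|f\|_{H^2}$ and $\gamma\|v\|\lesssim\|f\|_{H^1}$. Since
$LQ'=0$ and $L(1-\gamma\px)=(1-\gamma\px)L-4\gamma(Q^3)'$, we have
$$v_t=Lv_x-4\gamma X\big((Q^3)'v_x\big)+XLF .$$
From $|(Q^3)'|\lesssim\sqrt{\theta'}$ we get $\|(Q^3)'v_x\|\lesssim D_\gamma^{1/2}+\|v\|$. Also
$\|XLF\|_{H^{-1}}\lesssim\gamma^{-1}\|F\|$. Thus, by \eqref{dual},
\begin{equation}\label{dv}
\begin{split}
\frac d{dt}\int\theta v^2&\le-3D_\gamma+C\gamma\|f\|_{H^2}\big(D_\gamma^{1/2}+\|f\|_{H^2}\big)
+C\gamma^{-2}\|f\|_{H^2}\|F\|\\
&\le-D_\gamma+C_1\gamma\|f\|_{H^2}^2+C_1\gamma^{-5}\|F\|^2,
\end{split}
\end{equation}
where $C_1$ is independent of $\gamma$.

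\smallskip
\emph{Step 3.} Compactness. There is $K=K(\delta)>1$ such that, for $0<\gamma\le1/K$ and
$f\in H^2$,
\begin{equation}\label{cpt}
\|f\|_\loc^2\le\frac\delta2\|f\|_{H^2}^2+K\big(D_\gamma(f)+(f,Q)^2+(f,Q')^2\big).
\end{equation}
Otherwise, there are $\gamma_k\to0$ and $f_k$ bounded in $H^2$, with $\|f_k\|_\loc=1$, for which
the last bracket tends to $0$. A subsequence converges weakly in $H^2$ to some $f$ with
$\|f\|_\loc=1$ and $(f,Q)=(f,Q')=0$. The corresponding $v_k$ are bounded in $L^2$ and satisfy
$v_k-\gamma_k\px v_k=Lf_k$, so they converge weakly to $Lf$. Hence $(\px+\theta)Lf=0$, that is,
$Lf\in\RR Q$. Since $L\Lambda Q=-Q$, the function $f$ is a combination of $\Lambda Q$ and $Q'$.
As $(Q,\Lambda Q)\ne0$, the orthogonality forces $f=0$, a contradiction.

Fix $\gamma\le1/K$ with $KC_1\gamma\le\delta/2$, and let $J(f)=K\int\theta v^2$. The lemma
follows from \eqref{dv} and \eqref{cpt}.
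\end{proof}

\subsection{The Lyapunov functional}\label{S34}

\begin{proposition}[Almost monotonicity]\label{PL}
There are a functional $\GG\asymp\|\e\|_{H^1}^2$ and a constant $c>0$ such that, as long as
\eqref{H1}, \eqref{orth} and \eqref{H2} hold,
\begin{equation}\label{dG}
\dot\GG+cN^2\lesssim\mu_0^6Y_0^2e^{-\mu_0|t|}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} The weight. The function $\varphi(x)=(1+e^{-x})^{-1}$ satisfies
$\frac14e^{-|x|}\le\varphi'\le\varphi$ and $|\varphi''|\le\varphi'$. Set
$$
\Theta=1+\sum\big(\varphi(x_j/B)+\varphi(x_j/Y_0)\big),\qquad \DD=B\int\Theta_x|\e|_2^2 .
$$
This weight is admissible, because $Y_0\ge B$ and $|\dot y_j|\le3\mu_0$. Moreover,
\begin{equation}\label{D}
N^2\le\sum\int e^{-|x_j|/B}|\e|_2^2\lesssim\DD .
\end{equation}
Using the scale $B$ for $\omega$ and the scale $Y_0$ for $\Pi$, we find
$\int\omega^2/\Theta_x\lesssim B$ and
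$\int\Pi^2/\Theta_x\lesssim Y_0\,y\,e^{y/Y_0}\lesssim Y_0^2e^{\mu_0|t|}$. Hence
$\int h^2/\Theta_x\lesssim B\mu_0^6Y_0^2e^{-\mu_0|t|}$. By \eqref{dF} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{dF2}
B\dot\FF_\Theta\le-\tfrac12c_0\DD+C_0N^2+CB^2\mu_0^6Y_0^2e^{-\mu_0|t|}.
\end{equation}

\emph{Step 2.} Localization. Let $\chi=\chi_0(x/B)$, where $0\le\chi_0\le1$ is smooth, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$. Fix $j$, translate all functions by $y_j(t)$, and let
$\eta(t,x)=\e(t,x+y_j(t))$ and $f_j=\chi\eta$. By \eqref{eqe},
$\partial_tf_j=\px Lf_j+a_jQ'+F_j$, where
\begin{align*}
F_j={}&[\chi,\px L]\eta+\chi\big(\dot y_j\eta_x-\px(n-4Q^3\eta)\big)\\
&+\Big(\chi\sum_ka_k\px R_k-a_jQ'\Big)-\chi\Big(\sum_kb_k\Lambda R_k+E\Big).
\end{align*}
The commutator is an operator of order two with coefficients $O(B^{-1})$, and $V-Q=O(\mu_0)$ in
$C^1([-2B,2B])$. So the first line has $L^2$ norm $O(B^{-1}\|\eta\|_{H^2(-2B,2B)})$. The second
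line has $L^2$ norm $O(B^{-1}|a|+|b|+\mu_0Y_0\rho)$. By \eqref{ab} and \eqref{D},
$$\|F_j\|^2\lesssim B^{-2}\DD+\mu_0^2Y_0^2\rho^2,\qquad \|f_j\|_{H^2}^2\lesssim\DD .$$
By \eqref{orth}, $(f_j,Q)=(\eta,\chi Q-Q_{1+\mu_j})=O(B^{-1}N)$, and likewise for $(f_j,Q')$.
Finally, \eqref{D} gives $N^2\le\sum\|f_j\|_\loc^2+Ce^{-B/4}\DD$. Lemma \ref{LV} now yields
\begin{equation}\label{dJ}
\frac d{dt}\sum J(f_j)\le-N^2+C(\delta+C_\delta B^{-2})\DD+CC_\delta\mu_0^2Y_0^2\rho^2,
\end{equation}
where $C$ is independent of $\delta$ and $B$.

\smallskip
\emph{Step 3.} Conclusion. Let $\GG=B\FF_\Theta+C_0\sum J(f_j)$. Choose first $\delta$ small and
then $B$ large, so that $C_0C(\delta+C_\delta B^{-2})\le c_0/4$. Then \eqref{dG} follows from
\eqref{dF2}, \eqref{dJ} and \eqref{D}. The form $J$ does not depend on $B$, and
$\|f_j\|_{H^1}\lesssim\|\e\|_{H^1}$. So \eqref{coer} gives $\GG\asymp B\|\e\|_{H^1}^2$ for $B$
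large enough. The constant $B$ is fixed from now on.
\end{proof}

\section{Stability of the $2$-soliton structure}

\subsection{Global behavior of the solution}

\begin{proposition}\label{PG}
The solution $U$ has a decomposition $U=V(\Gamma(t))+\e$ on $\RR$ which satisfies \eqref{H1},
\eqref{orth}, \eqref{H2} and
\begin{gather}
\|\e(t)\|_{H^1}^2+\int_{-\infty}^tN^2\lesssim\mu_0^5Y_0^2\min(1,e^{\mu_0t}),\label{g1}\\
|\mu_j-\iota_j\mu_0\tanh(\mu_0t)|\lesssim\mu_0^2Y_0,\qquad
|y_j-\tfrac12\iota_jY|\lesssim\mu_0Y_0(1+\mu_0|t|).\label{g2}
\end{gather}
\end{proposition}

\begin{proof}
Let $p_j=\mu_j-\frac12\iota_j\dot Y$ and $q_j=y_j-\frac12\iota_jY$. Recall that
$Y(t)-(Y_0+2\mu_0|t|-2\ln2)\to0$ as $t\to-\infty$. By \eqref{in} and Lemma \ref{LM}, the
decomposition exists near $-\infty$, and $p$, $q$ and $\|\e\|_{H^1}$ tend to $0$ there. Let
$(-\infty,t^*)$ be the largest interval on which it exists and satisfies \eqref{H1} and
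\eqref{H2}. On this interval, \eqref{g1} follows by integrating \eqref{dG} from $-\infty$.

The parameters satisfy
$$
\dot q_j=p_j+a_j,\qquad \dot p_j=\iota_j\alpha(e^{-y}-e^{-Y})+b_j=O(\rho|q|+|b|).
$$
We use the variable $s=\mu_0t$, and set $m(s)=\min(1,e^{s/2})$ and $k(s)=1+\max(s,0)$. By
\eqref{ab} and \eqref{g1}, we have $|a|+\int_{-\infty}^t|b|\lesssim\mu_0^2Y_0m(s)$. Integrating
twice from $-\infty$,
\begin{align*}
|p(s)|&\lesssim\mu_0^2Y_0m(s)+\mu_0\int_{-\infty}^se^{-|r|}|q(r)|\,dr,\\
|q(s)|&\lesssim\mu_0Y_0k(s)+\int_{-\infty}^s(s-r)e^{-|r|}|q(r)|\,dr .
\end{align*}
Since $s-r\le k(s)(1+|r|)$ and $(1+|r|)^2e^{-|r|}$ is integrable, Gronwall's lemma applied to
$|q|/k$ gives $|q|\lesssim\mu_0Y_0k$. Then $|p|\lesssim\mu_0^2Y_0$, which proves \eqref{g2}.

For small $\mu_0$, \eqref{g1} and \eqref{g2} strictly improve \eqref{H1} and \eqref{H2}. By
Lemma \ref{LM} and continuity, $t^*=+\infty$.
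\end{proof}

From \eqref{ab} and \eqref{g1}, we record
\begin{equation}\label{g3}
|a|\lesssim\mu_0^{5/2}Y_0,\qquad \int_\RR|b|\lesssim\mu_0^2Y_0,\qquad
|\dot\mu_j|\lesssim\rho+N^2,\qquad\int_\RR|\dot\mu_j|\lesssim\mu_0 .
\end{equation}

\subsection{Proof of \eqref{th1}, \eqref{th2} and \eqref{th3}}

We have $w=W+\e$ and $Y_0\asymp|\ln\mu_0|$. The first bound in \eqref{th1} follows from
\eqref{W} and \eqref{g1}. Estimate \eqref{th2} and the existence of $\mu_j^+$ follow from
\eqref{g2} and \eqref{g3}.

\medskip
\emph{The minimal distance.} Since $y\to+\infty$ at $\pm\infty$, it has a minimum at some time
$t_0$. There $\dot y=0$, so $\mu_1-\mu_2=a_2-a_1$. Also $\mu_1+\mu_2=O(\mu_0^2Y_0)$ by
\eqref{g2}. Hence both $\mu_j(t_0)$ are $O(\mu_0^2Y_0)$, and
$\|U(t_0)-S_1-S_2\|_{H^1}\lesssim\mu_0^2Y_0$. Since
$\|H'(S_1+S_2)\|\lesssim e^{-y}\lesssim\mu_0^2$, we get
$$H(U)=H(S_1+S_2)+O(\mu_0^4Y_0^2).$$
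Using $H'(S_1)=0$ and \eqref{a2},
$$
H(S_1+S_2)=2H(Q)-\int\big(S_1S_2^4+2S_1^2S_2^3+2S_1^3S_2^2\big)
=2H(Q)-2\kappa^2e^{-y}+O(e^{-2y}).
$$
On the other hand, by \eqref{in} and \eqref{a3},
$$H(U)=H(Q_{1+\mu_0})+H(Q_{1-\mu_0})=2H(Q)-(Q,\Lambda Q)\mu_0^2+O(\mu_0^4).$$
Therefore $\alpha e^{-y(t_0)}=\mu_0^2\big(1+O(\mu_0^2Y_0^2)\big)$, which is the second bound in
\eqref{th1}.

\medskip
\emph{Local convergence.} For $x_0>0$, the weight $\Theta=\varphi((x+0.995\,t-x_0)/B)$ is
admissible. For large $t$, it is at least $\frac12$ on $\{x>-\frac{99}{100}t\}$. Thus
Lemma \ref{LE} gives, for any $t_1$,
$$
\limsup_{t\to+\infty}\|\e(t)\|_{H^1(x>-\frac{99}{100}t)}^2
\lesssim\FF_\Theta(t_1)+\int_{t_1}^\infty\big(N^2+\|h\|\big)dt .
$$
Here $N^2$ is integrable by \eqref{g1}, and so is $\|h\|\lesssim\mu_0\rho(Y_0+\sqrt y)$. Let
$x_0\to+\infty$, so that $\FF_\Theta(t_1)\to0$, and then let $t_1\to+\infty$. Since
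$\|W(t)\|_{H^1}\to0$, this proves \eqref{th3}.

\section{The interaction defect}

Let $T=2Y_0/\mu_0$. Then $\rho\lesssim\mu_0^6$ for $|t|\ge T$.

\subsection{Lower bound at time $T$}

\begin{proposition}\label{PD}
We have $\|w(T)\|\gtrsim\mu_0^{5/2}Y_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} The sum of the speeds. We claim that, for $|\mu_0t|\le1$,
\begin{equation}\label{sum}
\mu_1+\mu_2=-\tfrac12\alpha ye^{-y}+O(\mu_0^2),\qquad
\alpha ye^{-y}=\frac{\mu_0^2Y_0}{\cosh^2(\mu_0t)}+O(\mu_0^2).
\end{equation}
The second relation follows from \eqref{g2}. For the first, \eqref{in} gives
$M(U)=2M(Q)+O(\mu_0^2)$, while by \eqref{orth},
\begin{align*}
M(U)&=M(R_1)+M(R_2)+(R_1,R_2)+(R_1+R_2,W)+\tfrac12\|w\|^2\\
&=2M(Q)+(Q,\Lambda Q)(\mu_1+\mu_2)+(S_1,S_2)+O(\mu_0^2).
\end{align*}
By \eqref{a2}, $S_1S_2=\kappa^2e^{-y}(1+O(\omega))$ on $[y_2,y_1]$, and
$S_1S_2\lesssim e^{-y}\Pi$ elsewhere. So $(S_1,S_2)=\kappa^2ye^{-y}+O(e^{-y})$, and
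\eqref{sum} follows from $\alpha(Q,\Lambda Q)=2\kappa^2$.

\smallskip
\emph{Step 2.} The test function. Fix a nonzero $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$. Set
$$\psi(t,x)=\phi(\mu_0(x+t)),\qquad I(t)=(w(t),\psi(t)),$$
so that $|I|\lesssim\mu_0^{-1/2}\|w\|$. With $\mathcal N=U^4-R_1^4-R_2^4$, the equation of $w$ is
$$w_t=\px(w-w_{xx}-\mathcal N)+\sum(a_j\px R_j-\dot\mu_j\Lambda R_j).$$
Since $\psi_t=\psi_x$, we obtain
$$
\dot I=(w,\psi_{xxx})+(\mathcal N,\psi_x)-\sum a_j(R_j,\psi_x)-\sum\dot\mu_j(\Lambda R_j,\psi).
$$
We have $\|\psi_{xxx}\|\lesssim\mu_0^{5/2}$ and $|\psi_x|\lesssim\mu_0$. By \eqref{R} and
\eqref{g1},
$$\|\mathcal N\|_{L^1}\lesssim\rho+\|w\|_{L^\infty}\lesssim\rho+\mu_0^{5/2}Y_0 .$$
With \eqref{th1} and \eqref{g3}, the first three terms of $\dot I$ are therefore
$O(\mu_0\rho+\mu_0^{7/2}Y_0)$. Their integral over $[-T,T]$ is $O(\mu_0^2)$. On this interval
$|y_j|\lesssim Y_0$, and so
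$$
(\Lambda R_j,\psi)=\ell\,\phi(\mu_0(t+y_j))+O(\mu_0)
=\ell\big(\phi(\mu_0t)+\mu_0y_j\phi'(\mu_0t)\big)+O(\mu_0).
$$
Finally, $|I(-T)|\lesssim\mu_0^2$ by \eqref{W} and \eqref{g1}. Using
$\int|\dot\mu_j|\lesssim\mu_0$, we arrive at
$$
I(T)=-\ell\int_{-T}^T\Big((\dot\mu_1+\dot\mu_2)\phi(\mu_0t)
+\mu_0(\dot\mu_1y_1+\dot\mu_2y_2)\phi'(\mu_0t)\Big)dt+O(\mu_0^2).
$$
We integrate the first term by parts. In the second, we write
$\sum\dot\mu_jy_j=\alpha ye^{-y}+O(Y_0|b|)$ and use \eqref{g3}. By \eqref{sum},
\begin{equation}\label{I}
\begin{split}
I(T)&=\ell\mu_0\int\big(\mu_1+\mu_2-\alpha ye^{-y}\big)\phi'(\mu_0t)\,dt+O(\mu_0^2)\\
&=-\frac32\,\ell\,\mu_0^2Y_0\int\frac{\phi'(s)}{\cosh^2s}\,ds+O(\mu_0^2).
\end{split}
\end{equation}
The last integral equals $2\int\phi\sinh s\,\cosh^{-3}s\,ds>0$, and $\ell=-\frac16\int Q\ne0$.
Hence $|I(T)|\gtrsim\mu_0^2Y_0$, which proves the proposition.
\end{proof}

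\begin{remark}\rm
As a check, one can repeat this computation formally in the integrable cases. For the
nonlinearity $u^3$, one has $\ell=0$. For $u^2$, one has $\alpha=16$, $\ell=3$ and $\kappa=6$.
There $\mathcal N$ contains $2R_1R_2$, whose integral $72ye^{-y}$ is no longer negligible, and
it exactly cancels the term $-\frac32\ell\alpha ye^{-y}$ in \eqref{I}.
\end{remark}

\subsection{Proof of \eqref{th4} and \eqref{th5}}\label{S52}

\begin{lemma}[Speeds and defect]\label{LS}
There are $c,C>0$ such that, for $t\ge T$ and $j=1,2$,
$$
c\|\e(t)\|_{H^1}^2-C\mu_0^6Y_0\le\mu_0\big(\iota_j\mu_j(t)-\mu_0\big)
\le C\|\e(t)\|_{H^1}^2+C\mu_0^6Y_0 .
$$
\end{lemma}

\begin{proof}
Let $d_j=M(Q_{1+\mu_j})-M(Q_{1+\iota_j\mu_0})$. By \eqref{a3}, the ratio of $d_j$ to
$\mu_j-\iota_j\mu_0$ lies between two positive constants. By \eqref{a3} and the mean value
theorem,
$$H(Q_{1+\mu_j})-H(Q_{1+\iota_j\mu_0})=-\nu_jd_j$$
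for some $\nu_j$ between $\mu_j$ and $\iota_j\mu_0$. For $t\geq T$, \eqref{g2} gives
$\nu_j=\iota_j\mu_0+O(\mu_0^2Y_0)$.

Let $\FF_1$ be the energy with weight $\Theta\equiv1$, so that
$H(U)=H(V)+(H'(V),\e)+\FF_1$. By \eqref{R} and \eqref{W}, the quantities
$$M(V)-\sum M(R_j),\qquad H(V)-\sum H(R_j),\qquad \Big\|H'(V)+\sum\mu_jR_j\Big\|$$
are $O(Y_0\rho)$. Hence, by \eqref{in} and \eqref{orth}, the conservation of $M$ and $H$ reads
$$
d_1+d_2=-\tfrac12\|\e\|^2+O(\mu_0^6Y_0),\qquad \nu_1d_1+\nu_2d_2=\FF_1+O(\mu_0^6Y_0).
$$
Solving this system,
$$(\nu_1-\nu_2)\,\iota_jd_j=\FF_1+\tfrac12\nu_{3-j}\|\e\|^2+O(\mu_0^6Y_0).$$
We conclude by \eqref{coer} and $\nu_1-\nu_2\asymp\mu_0$.
\end{proof}

For $t\ge T$, \eqref{W} gives $\|w-\e\|_{H^1}\lesssim\mu_0^6Y_0$. So Proposition \ref{PD} and
\eqref{g1} yield $\|\e(T)\|_{H^1}\asymp\mu_0^{5/2}Y_0$, and Lemma \ref{LS} yields
$\iota_j\mu_j(T)-\mu_0\asymp\mu_0^4Y_0^2$. After time $T$, the speeds move by much less than
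this amount: by \eqref{g3} and \eqref{g1},
$$\int_T^\infty|\dot\mu_j|\lesssim\int_T^\infty(\rho+N^2)\lesssim\mu_0^5Y_0^2 .$$
Thus $\iota_j\mu_j(t)-\mu_0\asymp\mu_0^4Y_0^2$ for all $t\ge T$, which implies \eqref{th5}.
A second use of Lemma \ref{LS} gives $\|\e(t)\|_{H^1}\asymp\mu_0^{5/2}Y_0$ for all $t\ge T$,
which implies \eqref{th4}. The proof of Theorem \ref{TH} is complete.

\appendix

\section{Preliminary results on solitons}\label{APP}

We differentiate the equation of $Q_c$ in $x$ and in $c$, and the identities
$\int Q_c^2=c^{1/6}\int Q^2$ and $\int Q_c=c^{-1/6}\int Q$ in $c$. This gives
\begin{equation}\label{a1}
LQ'=0,\qquad L\Lambda Q=-Q,\qquad (Q,\Lambda Q)=\frac1{12}\int Q^2,\qquad
\ell=-\frac16\int Q .
\end{equation}
Next, $Q(x)=\kappa e^{-x}(1+e^{-3x})^{-2/3}$ and $e^{-x}Q^4=-\big(e^{-x}(Q+Q')\big)'$. Together
with \eqref{Y} and \eqref{a1}, this gives
\begin{equation}\label{a2}
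\big|\px^k(Q-\kappa e^{-x})\big|\lesssim e^{-2x}\ \text{ on }\RR,\qquad
\int e^{\pm x}Q^4=2\kappa,\qquad \alpha(Q,\Lambda Q)=2\kappa^2 .
\end{equation}
Since $H'(Q_c)=-(c-1)Q_c$, we also have
\begin{equation}\label{a3}
\frac d{dc}M(Q_c)=(Q_c,\Lambda Q_c)>0,\qquad \frac d{dc}H(Q_c)=-(c-1)\frac d{dc}M(Q_c).
\end{equation}

We use the following result of Weinstein \cite{We85,We86}. The kernel of $L$ in $L^2$ is
$\RR Q'$, and there is $\lambda>0$ such that, for all $f\in H^1$,
\begin{equation}\label{we}
(Lf,f)\ge\lambda\|f\|_{H^1}^2-\lambda^{-1}\big((f,Q)^2+(f,Q')^2\big).
\end{equation}

\begin{claim}\label{CA}
{\rm(i)} If $g$ and its derivatives are $O(e^{-|x|/2})$ and $(g,Q')=0$, then $Lf=g$ has a
solution with the same decay.

{\rm(ii)} For $y$ large and all $g\in H^1$,
$$
\int\big(g_x^2+g^2-4(S_1^3+S_2^3)g^2\big)\ge\frac\lambda2\|g\|_{H^1}^2
-\frac2\lambda\sum\big((g,S_j)^2+(g,\px S_j)^2\big).
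$$
\end{claim}

\begin{proof}
(i) The Fredholm alternative gives a solution $f\in H^2$. Its decay follows from
$f=\frac12e^{-|\cdot|}*(g+4Q^3f)$.

(ii) Let $\vartheta$ be smooth, equal to $0$ for $x\ge y_1-y/3$ and to $\pi/2$ for
$x\le y_2+y/3$, with $|\vartheta'|\lesssim1/y$. Apply \eqref{we}, translated by $y_j$, to
$g_1=g\cos\vartheta$ and $g_2=g\sin\vartheta$, and add the two inequalities. We have
$\sum g_j^2=g^2$ and $\sum(\px g_j)^2=g_x^2+(\vartheta')^2g^2$. Replacing $g_j$ by $g$ in the
terms containing $S_j$ costs $O(e^{-y/3}\|g\|^2)$. For $y$ large, these errors are absorbed.
\end{proof}

\end{document}
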